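\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BC{\mathbb{C}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\lam{\lambda}
\newcommand\vac{\varnothing}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\cD{\mathcal{D}}
\newcommand\dd{\mathrm{d}}
\newcommand{\ev}[1]{\big\langle #1 \big\rangle}

\begin{document}

\title{Superintegrability of $q,t$-matrix models and frozen configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassia and Mishnyakov computed the averages of Macdonald polynomials in ten
$q,t$-deformed matrix models by means of the quantum toroidal $\mathfrak{gl}_1$
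algebra. We derive all ten formulas from one short argument in finitely many
variables. The Ward identities give a recursion which, suitably normalized, does not
involve the number of eigenvalues. For a Zariski dense set of couplings, this number
can be chosen so that the recursion is solved by evaluation at a single point, made of
two geometric progressions. The only outside inputs are the eigenvalue equation, the
Pieri rule and the principal specialization of Macdonald polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $q,t$-matrix model with $N$ eigenvalues and weight $w$ assigns to a symmetric
polynomial $f$ the average
\begin{equation}\label{eq:model}
 \ev{f}^w=\frac{\oint_{\mathcal C}\dd\bx\,\rho(\bx)f(\bx)}
 {\oint_{\mathcal C}\dd\bx\,\rho(\bx)}\,,
 \qquad
 \rho(\bx)=\prod_{i\neq j}\frac{(x_i/x_j;q)_\infty}{(tx_i/x_j;q)_\infty}
 \prod_{i=1}^N x_i^{\frac{\log t}{\log q}(N-1)}w(x_i)\,.
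\end{equation}
Depending on $w$, these averages are Wilson loops of a three-dimensional
$\mathcal N=2$ gauge theory or unknot invariants of refined Chern--Simons theory.
The model is called \emph{superintegrable} if the average of every Macdonald
polynomial has the form
\begin{equation}\label{eq:SI}
 \ev{P_\lam}^w=\prod_{(i,j)\in\lam}g^w(q^{j-1}t^{1-i})\cdot P_\lam(p_k=\varphi^w_k)
\end{equation}
for one function $g^w$ and one specialization $\varphi^w$ of the power sums.

The oldest instances of \eqref{eq:SI} include the $q$-Selberg integral of Kaneko
\cite{Kan} and a case of the Cherednik--Macdonald--Mehta identity \cite{Che,EK}. The
$q,t$-Gaussian case was predicted in \cite{MPS} and established by Byun and Forrester
\cite{BF}. Cassia and Mishnyakov \cite[Theorem~5.1]{CM} then obtained \eqref{eq:SI}
for a list of ten weights. They turn the Ward identities into vertex operator
equations for a generating function and resum these into an element of the quantum
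toroidal algebra. They find its kernel model by model, with the help of the framing
operator and the five-term relation of Garsia and Mellit \cite{GM}. Independently,
Liu, Wang, Yang and Zhao \cite{LWYZ} treated models of this kind through constraints
and uniqueness theorems for Macdonald's hypergeometric series.

Here we prove the whole theorem of \cite{CM}, restated as Theorem~\ref{thm:main},
without generating functions, vertex operators or limits between models. There are
three steps.
\begin{enumerate}
\item The average vanishes on the image of a $q$-difference operator $\cD_N$, which
depends linearly on five couplings (Lemma~\ref{lem:ward}).
\item In a rescaled Macdonald basis, the matrix of $\cD_N$ is triangular and does not
depend on $N$ (Lemma~\ref{lem:stable}). The resulting recursion may therefore be
solved with any convenient number $n$ of variables.
\item For a Zariski dense set of couplings there is an $n$ for which all coefficients
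of $\cD_n$ vanish at one point (Lemma~\ref{lem:frozen}). Evaluation at this
\emph{frozen configuration} solves the recursion.
\end{enumerate}
This also explains why $P_\lam$ reappears on the right of \eqref{eq:SI}: it is the
value of the observable at the frozen configuration.

Several ingredients have earlier sources. The operator $\cD_N$ is Stokman's big
$q$-Jacobi operator \cite{Sto}, whose relation to the recursion is noted in
\cite[Section~6]{CM}, and step (1) is the usual summation by parts. The work closest
to step (2) is that of Olshanski \cite{Ols1}, see also \cite{Ols2}. Using Koornwinder
and interpolation polynomials, he showed that the eigenfunctions of $\cD_N$ have
$N$-independent expansions in this basis. Step (2) is the operator form of his
stability property, and we prove it directly. The commutators in our proof are in the
spirit of Lassalle \cite{Las} and of Baker and Forrester \cite{BaF}. Evaluating at a
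geometric progression and then continuing polynomially in $t^n$ are devices from
\cite[VI, \S6]{Mac}. Our contribution is to solve the recursion by step (3), and to
make the whole argument elementary and uniform in $w$.

\medskip
\paragraph{\textbf{Outline of the paper}}
Section~\ref{sec:prelim} lists the three facts about Macdonald polynomials that we
quote. Section~\ref{sec:models} defines the models and carries out step (1).
Section~\ref{sec:SI} states the theorem and completes its proof.
Appendix~\ref{app:contours} comments on integration cycles.

\section{Preliminaries on Macdonald polynomials}\label{sec:prelim}

Throughout, $q,t\in\BC^\times$ satisfy $q^at^b\neq1$ for all integers $a,b\geq0$ that
are not both zero. The Macdonald polynomials $P_\lam$ are then well defined, and the
values $t=q,q^2,\dots$ are allowed. For a partition $\lam$ and a box $\square=(i,j)$
put
\[
 \chi_\square=q^{j-1}t^{1-i},\qquad
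 \chi_\lam=\sum_{\square\in\lam}\chi_\square,\qquad
 \chi^\vee_\lam=\sum_{\square\in\lam}\chi_\square^{-1},\qquad
 (z)_\lam=\prod_{\square\in\lam}(1-z\chi_\square).
\]
Let $\Lambda_n$ be the ring of symmetric polynomials in $x_1,\dots,x_n$. The $P_\lam$
with $\ell(\lam)\leq n$ form a basis of it, and for these $(t^n)_\lam\neq0$. If
$\ell(\lam)>n$, then $P_\lam=0$ in $\Lambda_n$ and $(t^n)_\lam=0$. As usual, the rule
$P_{\lam+(1^n)}=x_1\cdots x_nP_\lam$ extends $P_\lam$ to all weakly decreasing
$\lam\in\BZ^n$. Write $T_i$ for the shift $x_i\mapsto qx_i$, and set
\[
 A_i^\pm=\prod_{j\neq i}\frac{t^{\pm1}x_i-x_j}{x_i-x_j}\,,\qquad
 H^\pm=\sum_{i=1}^nA_i^\pm T_i^{\pm1},\qquad
 p_{-1}=\sum_{i=1}^nx_i^{-1},\qquad
 z_i=q^{\lam_i}t^{n-i}.
\]

The first fact is the eigenvalue equation \cite[VI, (4.14)(iv), (4.15)]{Mac}:
\begin{equation}\label{eq:eigen}
 H^\pm P_\lam=(z_1^{\pm1}+\dots+z_n^{\pm1})P_\lam\,.
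\end{equation}
The second is the Pieri rule for the elementary symmetric polynomial $e_{n-1}$
\cite[VI, (6.13), (6.24)(iv)]{Mac}, divided by $x_1\cdots x_n$:
\begin{equation}\label{eq:pieri}
 p_{-1}P_\lam=\sum_i\psi_i\,P_{\lam-\epsilon_i}\,,\qquad
 \psi_i=\prod_{j=i+1}^n
 \frac{(1-t^{-1}z_i/z_j)(1-tq^{-1}z_i/z_j)}{(1-z_i/z_j)(1-q^{-1}z_i/z_j)}\,.
\end{equation}
Here $\epsilon_i$ is the $i$-th unit vector, and $i$ runs over the indices for which
$\lam-\epsilon_i$ is weakly decreasing. The third is the principal specialization of
the symmetric function $P_\lam$ \cite[VI, (6.17)]{Mac}:
\begin{equation}\label{eq:spec}
 P_\lam\Big(p_k=\frac{a^k-b^k}{1-t^k}\Big)
 =\prod_{\square\in\lam}(a-b\chi_\square)\cdot P_\lam\Big(p_k=\frac1{1-t^k}\Big).
\end{equation}
It is needed only to put the answers in the form used in \cite{CM}.

\section{\texorpdfstring{$q,t$}{q,t}-matrix models}\label{sec:models}

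\subsection{Weights and couplings}

Let $r=q^\kappa$ and $G(x)=\exp\big(-\frac{\log^2x}{2\log q}\big)$, and let the masses
$u,v,u_i,v_i$ be nonzero. Table~\ref{tab:models} lists the ten weights in the order of
\cite{CM}, together with polynomials $M^\pm$ such that
\begin{equation}\label{eq:pearson}
 \frac{w(z)}{w(z/q)}=\frac{M^+(z)}{M^-(z)}\,.
\end{equation}
To check the table, note that the factors $x^\kappa$, $G(x)$ and $(qux;q)_\infty$
contribute $r$, $q^{1/2}/z$ and $1/(1-uz)$ to this ratio.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
 & w(x) & M^-(z) & M^+(z)\\ \hline
 1 & x^\kappa G(x) & z^2 & q^{1/2}rz\\
 2 & x^\kappa/G(x) & z & q^{-1/2}rz^2\\
 3 & x^\kappa(qux;q)_\infty & z(1-uz) & rz\\
 4 & x^\kappa/(qvx;q)_\infty & z & rz(1-vz)\\
 5 & \prod_{i=1}^2(qu_ix;q)_\infty & (1-u_1z)(1-u_2z) & 1\\
 6 & \prod_{i=1}^2(qv_ix;q)_\infty^{-1} & 1 & (1-v_1z)(1-v_2z)\\
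 7 & x^\kappa(qux;q)_\infty/(qvx;q)_\infty & z(1-uz) & rz(1-vz)\\
 8 & x^\kappa(qux;q)_\infty/G(x) & z(1-uz) & q^{-1/2}rz^2\\
 9 & x^\kappa G(x)/(qvx;q)_\infty & z^2 & q^{1/2}rz(1-vz)\\
 10 & \prod_{i=1}^2(qu_ix;q)_\infty/(qv_ix;q)_\infty
    & (1-u_1z)(1-u_2z) & (1-v_1z)(1-v_2z)
\end{array}
\]
\caption{The ten models.}\label{tab:models}
\end{table}

In seven of the rows we have left a common factor $z$ in $M^\pm$. In this way
$\deg M^\pm\leq2$ and $M^+(0)=M^-(0)$ in every row. With $Q=t^N$ and $c=qt^{N-1}$, we
can therefore define the \emph{couplings} $\theta=(a_0,a_1,a_2,b_1,b_2)$ of a model by
\begin{equation}\label{eq:couplings}
 M^-(z)=L(z):=a_0-a_1z+a_2z^2,\qquad
 M^+(cz)=R(z):=a_0-b_1z+b_2z^2 .
\end{equation}

As in \cite[Section~4.1]{CM}, it is part of the definition of a model that the
averages \eqref{eq:model} exist and that total $q$-derivatives integrate to zero over
$\mathcal C$. We need the latter only in the form
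\begin{equation}\label{eq:stokes}
 \oint_{\mathcal C}\dd\bx\,\sum_{i=1}^Nx_i^{-1}(T_i-1)
 \Big(x_i^k\,g\,M^-(x_i)A_i^-\rho\Big)=0\,,\qquad k\geq0,\quad g\in\Lambda_N\,.
\end{equation}
These insertions are linear combinations of those from which the $q,t$-Virasoro
constraints are derived in \cite[Section~4.2]{CM}. Nothing else about $\mathcal C$ is
used, so contour integrals and Jackson integrals are covered together.

\subsection{Ward identities}

For any $n\geq1$ and any $\theta\in\BC^5$, define an operator in $n$ variables by
\begin{equation}\label{eq:D}
 \cD_n(\theta)=t^{n-1}\sum_{i=1}^nx_i^{-2}
 \Big(q^{-1}R(t^{1-n}x_i)A_i^+(T_i-1)+L(x_i)A_i^-(T_i^{-1}-1)\Big).
\end{equation}
Lemma~\ref{lem:stable} will show that it preserves $\Lambda_n$.

\begin{lemma}\label{lem:ward}
A model with couplings $\theta$ satisfies $\ev{\cD_N(\theta)f}^w=0$ for all
$f\in\Lambda_N$.
\end{lemma}

\begin{proof}
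From $(z;q)_\infty=(1-z)(qz;q)_\infty$ and \eqref{eq:pearson} we get
\[
 \frac{T_i\rho}{\rho}=t^{N-1}\frac{M^+(qx_i)}{M^-(qx_i)}
 \prod_{j\neq i}\frac{tx_i-x_j}{x_i-x_j}\,\frac{qx_i-x_j}{qx_i-tx_j}\,,
\]
that is, $T_i\big(L(x_i)A_i^-\rho\big)=R(t^{1-N}x_i)A_i^+\rho$. Hence
\[
 \rho\,\cD_N(\theta)f=t^{N-1}\sum_{i=1}^Nx_i^{-1}(T_i-1)
 \Big(\frac{f-T_i^{-1}f}{x_i}\,L(x_i)A_i^-\rho\Big).
\]
Since $T_i^{-1}p_k=p_k+(q^{-k}-1)x_i^k$, we have
$(f-T_i^{-1}f)/x_i=\sum_{k\geq0}x_i^kg_k$ with finitely many $g_k\in\Lambda_N$ that do
not depend on $i$. Now apply \eqref{eq:stokes}.
\end{proof}

\section{Superintegrability from frozen configurations}\label{sec:SI}

For a partition $\mu$, put $d_\mu=a_2\chi_\mu^\vee-b_2\chi_\mu$. We call the
parameters \emph{generic} if $d_\mu\neq0$ for every $\mu\neq\vac$ and
$a_2\neq b_2\chi_\square$ for every box. The same genericity is needed in \cite{CM}:
up to a common factor, the $d_\mu$ are the diagonal entries of the recursion operators
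used there, and the second condition keeps the denominators below nonzero. For
instance, let $q$ and $t$ be positive. Then models 1--6 are always generic, and in
models 7--10 only countably many values of $b_2/a_2$ are excluded.

\begin{theorem}[{\cite[Theorem~5.1]{CM}}]\label{thm:main}
For generic parameters, each model of Table~\ref{tab:models} is superintegrable. For
every $N$ and every partition $\lam$,
\[
 \ev{P_\lam}^w=\prod_{\square\in\lam}(1-Q\chi_\square)\,h(\chi_\square)\cdot
 P_\lam\Big(p_k=\frac{\sigma_k}{1-t^k}\Big),
\]
where $Q=t^N$, $c=qt^{-1}Q$, and $h$ and $\sigma_k$ are as follows:
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{l|c|c}
 & h(\chi) & \sigma_k\\ \hline
 \mathbf{(SI.1)} & \chi & (q^{1/2}rc)^k\\
 \mathbf{(SI.2)} & \chi^{-1} & (q^{1/2}r^{-1}c^{-2})^k\\
 \mathbf{(SI.3)} & 1-rc\chi & u^{-k}\\
 \mathbf{(SI.4)} & \chi^{-2}(1-rc\chi) & -(rc^2v)^{-k}\\
 \mathbf{(SI.5)} & 1 & u_1^{-k}+u_2^{-k}\\
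 \mathbf{(SI.6)} & \chi^{-1} & -(-c)^{-k}(v_1^{-k}+v_2^{-k})\\
 \mathbf{(SI.7)} & (1-rc\chi)/(1-rc^2vu^{-1}\chi) & u^{-k}\\
 \mathbf{(SI.8)} & 1/(1+q^{-1/2}rc^2u^{-1}\chi) & u^{-k}\\
 \mathbf{(SI.9)} & \chi/(1+q^{1/2}rc^2v\chi) & (q^{1/2}rc)^k\\
 \mathbf{(SI.10)} & 1/\big(1-c^2\frac{v_1v_2}{u_1u_2}\chi\big)
  & u_1^{-k}+u_2^{-k}-\big(c\frac{v_1v_2}{u_1u_2}\big)^k(v_1^{-k}+v_2^{-k})
\end{array}
\]
\end{theorem}

\begin{remark}
We have corrected two misprints in item (SI.9) of \cite{CM}. As printed, its weight
has the $q$-Pochhammer symbol inverted twice, and its answer lacks the framing
operator, which is our factor $\chi$. The version above is the one reached in the
proof of (SI.9) in \cite{CM}, and it reduces to (SI.1) at $v=0$.
\end{remark}

All ten formulas are cases of a single one. Given $\theta$, let $\alpha_1,\alpha_2$ be
the roots of $X^2-a_1X+a_0a_2$ and let $\beta_1,\beta_2$ be the roots of
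$X^2-b_1X+a_0b_2$. Put
\[
 \Pi_\lam(\theta)=P_\lam\Big(p_k=
 \frac{\alpha_1^k+\alpha_2^k-\beta_1^k-\beta_2^k}{1-t^k}\Big).
\]
This is symmetric in each pair of roots, so it is a polynomial in $\theta$.

\begin{proposition}\label{prop:master}
If the couplings of a model satisfy $d_\mu\neq0$ for all $\vac\neq\mu\subseteq\lam$,
then
\begin{equation}\label{eq:master}
 \prod_{\square\in\lam}(a_2-b_2\chi_\square)\cdot\ev{P_\lam}^w
 =(Q)_\lam\,\Pi_\lam(\theta)\,.
\end{equation}
\end{proposition}

We prove the proposition in the next two subsections, and then specialize it.

\subsection{Changing the number of eigenvalues}

For $\ell(\lam)\leq n$ set
\[
 F^{(n)}_\lam=P_\lam(x_1,\dots,x_n)/(t^n)_\lam\,.
\]

\begin{lemma}\label{lem:stable}
There are linear forms $d_{\lam\mu}(\theta)$, independent of $n$, such that for all
$n\geq\ell(\lam)$
\begin{equation}\label{eq:triangular}
 \cD_n(\theta)F^{(n)}_\lam=(q^{-1}-1)\Big(d_\lam F^{(n)}_\lam
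 -\sum_{\mu\subsetneq\lam}d_{\lam\mu}F^{(n)}_\mu\Big).
\end{equation}
\end{lemma}

\begin{proof}
In terms of $S_k^\pm=\sum_ix_i^{-k}A_i^\pm(T_i^{\pm1}-1)$, we have
\begin{equation}\label{eq:split}
\begin{aligned}
 \cD_n(\theta)={}&\big(q^{-1}b_2\,t^{1-n}S_0^++a_2\,t^{n-1}S_0^-\big)
 -\big(q^{-1}b_1\,S_1^++a_1\,t^{n-1}S_1^-\big)\\
 &+a_0\,t^{n-1}\big(q^{-1}S_2^++S_2^-\big).
\end{aligned}
\end{equation}
The three groups have degrees $0$, $-1$ and $-2$, and we take them in turn.

\smallskip
\emph{Degree $0$.} Since $S_0^\pm=H^\pm-H^\pm(1)$, equation \eqref{eq:eigen} gives
\[
 t^{1-n}S_0^+P_\lam=(q-1)\chi_\lam P_\lam\,,\qquad
 t^{n-1}S_0^-P_\lam=(q^{-1}-1)\chi^\vee_\lam P_\lam\,.
\]
This is the diagonal term of \eqref{eq:triangular}.

\smallskip
\emph{Degree $-1$.} Let $U^\pm=\sum_ix_i^{-1}A_i^\pm T_i^{\pm1}$, so that
$[H^\pm,p_{-1}]=(q^{\mp1}-1)U^\pm$. By \eqref{eq:eigen} and \eqref{eq:pieri},
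\[
 U^\pm P_\lam=\sum_iz_i^{\pm1}\psi_i\,P_{\lam-\epsilon_i}\,.
\]
For $\lam=\vac$ only $i=n$ occurs, with $z_n=1$, so $U^\pm(1)=p_{-1}$. Thus
$S_1^\pm=U^\pm-p_{-1}$ and
$S_1^\pm P_\lam=\sum_i(z_i^{\pm1}-1)\psi_iP_{\lam-\epsilon_i}$. If $\lam_n=0$ the term
$i=n$ vanishes, so only partitions $\lam-\epsilon_i$ contribute. As
$(t^n)_\lam/(t^n)_{\lam-\epsilon_i}=1-tz_i/q$, we obtain
\[
 S_1^+F^{(n)}_\lam=-\sum_i\gamma_iF^{(n)}_{\lam-\epsilon_i}\,,\qquad
 t^{n-1}S_1^-F^{(n)}_\lam
 =\sum_iq^{-\lam_i}t^{i-1}\gamma_iF^{(n)}_{\lam-\epsilon_i}\,,\qquad
 \gamma_i=\frac{1-z_i}{1-tz_i/q}\,\psi_i\,.
\]
When $n$ increases by one, every $z_j$ is multiplied by $t$ and a new $z_{n+1}=1$
appears. Then $\psi_i$ gains one factor, and $\gamma_i$ becomes
\[
 \frac{1-tz_i}{1-t^2z_i/q}\cdot\psi_i\cdot
 \frac{(1-z_i)(1-t^2z_i/q)}{(1-tz_i)(1-tz_i/q)}=\gamma_i\,.
\]
So $S_1^+$ and $t^{n-1}S_1^-$ remove one box, with coefficients independent of $n$.

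\smallskip
\emph{Degree $-2$.} By the previous step, it suffices to show that
\begin{equation}\label{eq:comm}
 [S_1^+,S_1^-]=(q-1)\big(q^{-1}S_2^++S_2^-\big).
\end{equation}
The left side equals $[U^+,U^-]-[U^+,p_{-1}]+[U^-,p_{-1}]$, and
\[
 [U^\pm,p_{-1}]=(q^{\mp1}-1)\sum_ix_i^{-2}A_i^\pm T_i^{\pm1}.
\]
Hence the terms in $T_i^{\pm1}$ on the two sides of \eqref{eq:comm} agree. For
$i\neq j$, the coefficient of $T_iT_j^{-1}$ in $[U^+,U^-]$ is
$(x_ix_j)^{-1}\big(A_i^+\,T_i(A_j^-)-A_j^-\,T_j^{-1}(A_i^+)\big)$. This is zero: the
factors involving a third variable are unaffected by the shifts, and in both products
the remaining factors multiply to
\[
 \frac{(tx_i-x_j)(qtx_i-x_j)}{t\,(x_i-x_j)(qx_i-x_j)}\,.
\]
The terms with $i=j$ contain no shift. So the two sides of \eqref{eq:comm} differ by
multiplication by a function. Both annihilate $1$, so that function is zero.
\end{proof}

\subsection{Freezing the eigenvalues}

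Let $\theta(s,\xi,\tau)$ denote the couplings defined by
\begin{equation}\label{eq:param}
 L(z)=s(\xi_1-z)(\xi_2-z)\,,\qquad R(z)=s(\xi_1-\tau_2z)(\xi_2-\tau_1z)\,.
\end{equation}
Factoring $L$ and then $R$ shows that every $\theta$ with $a_0a_2\neq0$ is of this
form. We read off
\begin{equation}\label{eq:roots}
 a_2=s\,,\qquad b_2=s\tau_1\tau_2\,,\qquad
 \alpha_i=s\xi_i\,,\qquad\beta_i=s\tau_i\xi_i\,.
\end{equation}

\begin{lemma}\label{lem:frozen}
Let $n=n_1+n_2$ with $n_1,n_2\geq1$, let $\tau_i=t^{n_i}$, and let
$\xi_1,\xi_2\in\BC^\times$ satisfy $\xi_1/\xi_2\notin t^\BZ$. Then for every
$f\in\Lambda_n$ the polynomial $\cD_n(\theta(s,\xi,\tau))f$ vanishes at
\[
 \by=(\xi_1,t\xi_1,\dots,t^{n_1-1}\xi_1,\ \xi_2,t\xi_2,\dots,t^{n_2-1}\xi_2)\,.
\]
\end{lemma}

\begin{proof}
The coordinates of $\by$ are distinct and nonzero, so the coefficients in \eqref{eq:D}
are regular there. We have $A_i^-(\by)=0$ unless $y_i$ is the first term of its
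progression, and in that case $L(y_i)=0$. We have $A_i^+(\by)=0$ unless $y_i$ is the
last term of its progression. In that case $t^{1-n}y_i$ is $\xi_1/\tau_2$ or
$\xi_2/\tau_1$, so $R(t^{1-n}y_i)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:master}]
If $\ell(\lam)>N$, both sides of \eqref{eq:master} vanish. Assume $\ell(\lam)\leq N$.
Let $\delta(\theta)=\prod_{\vac\neq\mu\subseteq\lam}d_\mu(\theta)$. This polynomial is
nonzero at the couplings of the model. Define rational functions of $\theta$ by
\[
 \Phi_\vac=1\,,\qquad
 \Phi_\mu=\frac1{d_\mu}\sum_{\nu\subsetneq\mu}d_{\mu\nu}\Phi_\nu
 \qquad(\vac\neq\mu\subseteq\lam).
\]
Suppose that $n\geq\ell(\lam)$ and $\delta(\theta)\neq0$, and let
$E:\Lambda_n\to\BC$ be linear with $E(1)=1$. By Lemma~\ref{lem:stable} and induction
on $\mu$,
\begin{equation}\label{eq:unique}
 E\circ\cD_n(\theta)=0\quad\Longrightarrow\quad
 E(P_\lam)=(t^n)_\lam\,\Phi_\lam(\theta)\,.
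\end{equation}
With Lemma~\ref{lem:ward}, this gives $\ev{P_\lam}^w=(Q)_\lam\Phi_\lam(\theta)$ for
our model. It remains to prove that
\begin{equation}\label{eq:goal}
 \prod_{\square\in\lam}(a_2-b_2\chi_\square)\cdot\Phi_\lam(\theta)=\Pi_\lam(\theta)
 \qquad\text{whenever }\delta(\theta)\neq0\,.
\end{equation}

First take $\theta=\theta(s,\xi,\tau)$ as in Lemma~\ref{lem:frozen}, with
$n_1,n_2>\ell(\lam)$. Then \eqref{eq:unique} applies to $E(f)=f(\by)$. By
\eqref{eq:roots}, the left side of \eqref{eq:goal} is
\[
 s^{|\lam|}(t^n)_\lam\Phi_\lam(\theta)=s^{|\lam|}P_\lam(\by)=P_\lam(s\by)\,.
\]
Summing the two geometric progressions gives
$p_k(s\by)=(\alpha_1^k+\alpha_2^k-\beta_1^k-\beta_2^k)/(1-t^k)$. So
$P_\lam(s\by)=\Pi_\lam(\theta)$, and \eqref{eq:goal} holds for these $\theta$.

Now multiply the difference of the two sides of \eqref{eq:goal} by a power of $\delta$
high enough to give a polynomial $K(\theta)$ divisible by $\delta$. The polynomial
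$K(\theta(s,\xi,\tau))$ vanishes identically in $s,\xi_1,\xi_2$ whenever $\tau_1$ and
$\tau_2$ lie in $\{t^m:m>\ell(\lam)\}$. That set is infinite, so the polynomial is
zero. Thus $K(\theta)=0$ whenever $a_0a_2\neq0$, and therefore $K=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We substitute Table~\ref{tab:models} into \eqref{eq:master}. By homogeneity, a
constant factor $\zeta$ per box may be traded for the rescaling
$\sigma_k\mapsto\zeta^k\sigma_k$.

\subsubsection{Models with $a_0=1$}
In model 10 we have $\alpha_i=u_i$ and $\beta_i=cv_i$, so
\[
 \ev{P_\lam}^w=\prod_{\square\in\lam}
 \frac{1-Q\chi_\square}{u_1u_2-c^2v_1v_2\chi_\square}\cdot
 P_\lam\Big(p_k=\frac{u_1^k+u_2^k-c^k(v_1^k+v_2^k)}{1-t^k}\Big).
\]
The same formula holds in model 5 with $v_1=v_2=0$, and in model 6 with $u_1=u_2=0$.
Taking $\zeta=(u_1u_2)^{-1}$ gives (SI.10) and (SI.5). Taking
$\zeta=-(c^2v_1v_2)^{-1}$ gives (SI.6).

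\subsubsection{Models with $a_0=0$}
Here the roots are $\{a_1,0\}$ and $\{b_1,0\}$, so \eqref{eq:spec} turns
\eqref{eq:master} into
\[
 \ev{P_\lam}^w=\prod_{\square\in\lam}(1-Q\chi_\square)\,
 \frac{a_1-b_1\chi_\square}{a_2-b_2\chi_\square}\cdot
 P_\lam\Big(p_k=\frac1{1-t^k}\Big).
\]
The couplings \eqref{eq:couplings} of the seven remaining models are
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc|c}
 & a_1 & a_2 & b_1 & b_2 & (a_1-b_1\chi)/(a_2-b_2\chi)\\ \hline
 1 & 0 & 1 & -q^{1/2}rc & 0 & q^{1/2}rc\,\chi\\
 2 & -1 & 0 & 0 & q^{-1/2}rc^2 & q^{1/2}r^{-1}c^{-2}\chi^{-1}\\
 3 & -1 & -u & -rc & 0 & (1-rc\chi)/u\\
 4 & -1 & 0 & -rc & -rc^2v & -(1-rc\chi)/(rc^2v\chi)\\
 7 & -1 & -u & -rc & -rc^2v & (1-rc\chi)/(u-rc^2v\chi)\\
 8 & -1 & -u & 0 & q^{-1/2}rc^2 & 1/(u+q^{-1/2}rc^2\chi)\\
 9 & 0 & 1 & -q^{1/2}rc & -q^{1/2}rc^2v & q^{1/2}rc\,\chi/(1+q^{1/2}rc^2v\chi)
\end{array}
\]
Except in model 4, the last entry is $\zeta h(\chi)$, where $h$ and
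$\sigma_k=\zeta^k$ are as in the theorem. In model 4 it is $-\zeta\chi\,h(\chi)$ with
$\zeta=(rc^2v)^{-1}$. There \eqref{eq:spec} with $(a,b)=(0,\zeta)$ trades the factor
$-\zeta\chi$ for $\sigma_k=-\zeta^k$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\appendix

\section{Contours and Jackson integrals}\label{app:contours}

We recall why the standing assumption \eqref{eq:stokes} is the natural one. It
expresses the invariance of $\dd x/x$ under $x\mapsto qx$. The residue of
$f(qx)\,\dd x/x$ at $x_0/q$ equals that of $f(x)\,\dd x/x$ at $x_0$. So the two forms
have the same integral over a contour that encloses corresponding poles, which is the
prescription of \cite{CM}.

When $t$ is a positive integer power of $q$, the infinite products in the interaction
term cancel, and $A_i^-\rho$ is a polynomial times $\prod_jw(x_j)$. For a product
cycle, \eqref{eq:stokes} then follows from the one-variable identities
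$\int x^{-1}(T-1)(x^kM^-w)=0$, $k\geq0$. For a Jackson integral the sum telescopes to
boundary values of $x^kM^-w$. These vanish at $(qu)^{-1}$ and $(qu_i)^{-1}$, and in
models 3 and 7 also at $0$ if $|qr|<1$. In models 1 and 2 one can integrate over
$(0,\infty)$, for $q>1$ and $0<q<1$ respectively, and the identity is a change of
variables.

Finally, for a given $\lam$ the proof uses \eqref{eq:stokes} only with
$k+\deg g<|\lam|$. It therefore also applies to cycles on which the averages and the
identities \eqref{eq:stokes} are available only up to that degree.

\begin{thebibliography}{99}

\bibitem{BaF} T.~H. Baker and P.~J. Forrester, \emph{Multivariable Al-Salam \& Carlitz
polynomials associated with the type A $q$-Dunkl kernel}, Math. Nachr. \textbf{212}
(2000), 5--35.

\bibitem{BF} S.-S. Byun and P.~J. Forrester, \emph{On the superintegrability of the
Gaussian $\beta$ ensemble and its $(q,t)$ generalisation}, arXiv:2505.12927.

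\bibitem{CM} L.~Cassia and V.~Mishnyakov, \emph{Superintegrability of $q,t$-matrix
models and quantum toroidal algebra recursions}, arXiv:2510.17360.

\bibitem{Che} I.~Cherednik, \emph{Difference Macdonald--Mehta conjecture}, Int. Math.
Res. Not. (1997), no.~10, 449--467.

\bibitem{EK} P.~Etingof and A.~Kirillov, Jr., \emph{On Cherednik--Macdonald--Mehta
identities}, Electron. Res. Announc. Amer. Math. Soc. \textbf{4} (1998), 43--47.

\bibitem{GM} A.~Garsia and A.~Mellit, \emph{Five-term relation and Macdonald
polynomials}, J. Combin. Theory Ser. A \textbf{163} (2019), 182--194.

\bibitem{Kan} J.~Kaneko, \emph{$q$-Selberg integrals and Macdonald polynomials}, Ann.
Sci. \'Ecole Norm. Sup. \textbf{29} (1996), 583--637.

\bibitem{Las} M.~Lassalle, \emph{Coefficients binomiaux g\'en\'eralis\'es et
polyn\^omes de Macdonald}, J. Funct. Anal. \textbf{158} (1998), 289--324.

\bibitem{LWYZ} F.~Liu, R.~Wang, J.~Yang and W.-Z. Zhao, \emph{Superintegrability for
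some $(q,t)$-deformed matrix models}, arXiv:2510.18524.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MPS} A.~Morozov, A.~Popolitov and Sh.~Shakirov, \emph{On $(q,t)$-deformation
of Gaussian matrix model}, Phys. Lett. B \textbf{784} (2018), 342--344.

\bibitem{Ols1} G.~Olshanski, \emph{Macdonald-level extension of beta ensembles and
large-$N$ limit transition}, Comm. Math. Phys. \textbf{385} (2021), 595--631,
arXiv:2007.06264.

\bibitem{Ols2} G.~Olshanski, \emph{Infinite-dimensional $q$-Jacobi Markov processes},
arXiv:2502.20813.

\bibitem{Sto} J.~V. Stokman, \emph{Multivariable big and little $q$-Jacobi
polynomials}, SIAM J. Math. Anal. \textbf{28} (1997), 452--480.

\end{thebibliography}

\end{document}
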